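\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}

\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{The Dual Baer Criterion beyond small rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16D40, 03E35. Secondary: 16E50, 16D60, 03E45.}
\keywords{$R$-projective module, von Neumann regular ring, semiartinian ring, Weak Diamond Principle.}

\begin{abstract}
The Dual Baer Criterion (DBC) holds for a ring $R$ if all $R$-projective modules are projective. Trlifaj proved that DBC is consistent for small semiartinian von Neumann regular rings with primitive factors artinian. We show that the Weak Diamond implies DBC for every ring of finite Loewy length with primitive factors artinian, with no assumption on its regularity, its cardinality, or the size of its layers. The bound on the length is optimal: DBC fails for a Boolean ring of Loewy length $\omega+1$ under $\diamondsuit$, and for one of length $\omega_1+1$ in ZFC. We also determine the countable von Neumann regular rings for which DBC is consistent. They are the semiartinian ones with the ascending chain condition on primitive ideals.
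\end{abstract}

\maketitle

\section{Introduction}

By Baer's Criterion, injectivity of a module over a ring $R$ can be tested at the inclusions of right ideals into $R$. The Dual Baer Criterion (DBC) asserts that projectivity can be tested at the projections of $R$ onto its cyclic modules. It is valid for right perfect rings \cite{S}, \cite{KV}, and Faith \cite[p.175]{F} asked for which other rings it holds. The answer depends on set theory. Consistently, there are no other such rings \cite{AIPY}, while Jensen's Diamond $\diamondsuit$ provides some \cite{T1}. In \cite{T2}, Trlifaj therefore asked for the boundary between the non-right perfect rings for which DBC fails in ZFC and those for which it is independent of ZFC.

The main theorem of \cite{T2} derives DBC from $\diamondsuit$ for the \emph{small} semiartinian von Neumann regular rings with primitive factors artinian. These have cardinality $\leq 2^\omega$, finite Loewy length, and countably generated layers above the socle. The strongest later result on this class known to us is \cite[Theorem 3.2]{T3}. It allows countable Loewy length and replaces $\diamondsuit$ by the Weak Diamond $\Phi$ together with CH, but it keeps the other two restrictions. (For other test epimorphisms obtained from $\Phi$, see \cite{ST}.) Both proofs use a weakening of $R$-projectivity that passes to submodules, so they can only apply to hereditary rings, cf.\ \cite[Remark 4.6]{T2}.

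Our main Theorem \ref{main} needs only $\Phi$. It gives DBC for \emph{all} rings of finite Loewy length with primitive factors artinian, and in particular for all commutative rings of finite Loewy length. In infinite length, it covers all hereditary semiartinian regular rings with primitive factors artinian whose simple modules have cardinality $\leq 2^\omega$. The theorems of \cite{T2} and \cite{T3} are special cases of our Theorem \ref{weak}.

One might hope that $\diamondsuit$ gives DBC for every semiartinian regular ring with primitive factors artinian. We show that this is false. For the rings of a given Loewy length, it is true exactly when that length is finite (Corollary \ref{sharp}). The assumption on primitive factors cannot be omitted either, even in length $2$ (Example \ref{nopfa}). Finally, we solve the boundary problem for all countable von Neumann regular rings (Theorem \ref{countablerings}).

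\medskip
Modules are right modules, primitive ideals are right primitive, and simple modules are counted up to isomorphism. A module $M$ is \emph{$R$-projective} if, for each right ideal $I$, every homomorphism $M\to R/I$ factorises through $R\to R/I$. We say that \emph{DBC holds for $R$} if all $R$-projective modules are projective. We write \emph{regular} for von Neumann regular, and we say that $R$ has \emph{pfa} if $R/P$ is artinian for each primitive ideal $P$.

The \emph{socle sequence} of a module $M$ is the continuous chain given by $M_0=0$ and $M_{\alpha+1}/M_\alpha=\Soc(M/M_\alpha)$. If it reaches $M$, then $M$ is \emph{semiartinian}, and the least $\alpha$ with $M_\alpha=M$ is its \emph{Loewy length}. For rings, these terms refer to $R_R$, whose socle sequence is denoted by $(S_\alpha)$. The modules $S_{\alpha+1}/S_\alpha$ are the \emph{layers} of $R$. Following \cite[Definition 3.6]{T2}, $M$ is \emph{weakly $R$-projective} if each homomorphism $M\to S_{\alpha+1}/S_\alpha$ with finitely generated image factorises through $S_{\alpha+1}\to S_{\alpha+1}/S_\alpha$. All $R$-projective modules have this property \cite[16.12]{AF}.

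By Kaplansky's theorem, every projective module is a direct sum of countably generated ones. Over a regular ring, it is even a direct sum of cyclic ones, and its finitely generated submodules are direct summands. Countably generated right ideals of a regular ring are generated by orthogonal idempotents, so countable regular rings are hereditary. For these and other standard facts, see \cite{AF}, \cite{EM}, \cite{GT} and \cite{G}.

\section{$R$-projective modules}

We begin with two reductions. The second is the usual argument for perfect rings, cf.\ \cite{S}, \cite{KV}.

\begin{lemma}\label{reduce} Let $J$ be an ideal of a ring $R$.
\begin{enumerate}
\item If $M$ is $R$-projective, then $M/MJ$ is an $R/J$-projective $R/J$-module.
\item If $J$ is nilpotent and DBC holds for $R/J$, then DBC holds for $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given $M/MJ\to R/I$ with $J\subseteq I$, lift $M\to R/I$ to $R$ and reduce modulo $J$.

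(2) Let $M$ be $R$-projective. By (1), $M/MJ$ is projective over $R/J$. After adding a large free module to $M$, we can assume that $M/MJ$ is free over $R/J$ (Eilenberg's trick). Lifting a basis gives an epimorphism $p:F\to M$ with $F$ free and $K=\Ker p\subseteq FJ$. So $K$ is superfluous in $F$.

Let $f\in\Hom_R(F,R)$. The induced map $M\to R/f(K)$ lifts to some $g:M\to R$. Then $h=f-gp$ satisfies $h(F)\subseteq f(K)=h(K)$. Hence $F=K+\Ker h$, so $h=0$ and $f(K)=0$. Since $f$ was arbitrary, $K=0$.
\end{proof}

Next we give two reasons for the failure of DBC in ZFC. The first proof borrows the idea of identification by enumeration from \cite{Go}. It also uses Luzin's classical $\lambda$-sets (see \cite{M}): there is an uncountable $B\subseteq 2^\omega$ all of whose countable subsets are $G_\delta$ in $B$. For example, take an $\omega_1$-sequence in $\omega^\omega$ that is strictly increasing modulo finite sets, note that its tails are relatively $F_\sigma$, and embed $\omega^\omega$ into $2^\omega$.

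\begin{lemma}\label{tree}
Let $R$ be a countable ring containing non-zero idempotents $e_t$ $(t\in 2^{<\omega})$ such that $e_\emptyset=1$ and each $e_t$ is the orthogonal sum of $e_{t0}$ and $e_{t1}$. Then DBC fails for $R$.

In particular, DBC fails for every countable regular ring that is not semiartinian.
\end{lemma}
\begin{proof}
Fix $B$ as above. We write $t\prec b$ if $t$ is a non-empty finite initial segment of $b$. For $t\neq\emptyset$, let $a_t=e_{t'}$, where $t'$ is $t$ with its last digit changed. For $b\in B$, the idempotents $a_t$ ($t\prec b$) are orthogonal, and
\[
1=e_{b\restriction n}+a_{b\restriction 1}+\dots+a_{b\restriction n}.
\]
Let $M$ have generators $z_b$ ($b\in B$) and relations $z_ba_t=z_ca_t$ for $t\prec b,c$.

The submodule $Y$ generated by all $z_ba_t$ with $t\prec b$ is countably generated, and $M/Y\cong\bigoplus_{b\in B}R/L_b$, where $L_b=\bigoplus_{t\prec b}a_tR$. If $M$ were projective, $Y$ would lie in a countably generated direct summand $C$. Then some $R/L_b$ would be a direct summand of the projective module $M/C$. This is impossible, as $L_b$ is not finitely generated.

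To prove that $M$ is $R$-projective, consider $g:M\to R/I$ and put $m_b=g(z_b)$. Enumerate $R$ in type $\omega$. For $t\prec b\in B$, let $r(t)$ be the first $r\in R$ such that $(r+I)a_s=m_ba_s$ for all non-empty initial segments $s$ of $t$. This depends only on $t$. Along a fixed $b$, the index of $r(b\restriction n)$ is non-decreasing, and it is bounded by the index of any representative of $m_b$. So $r(b\restriction n)$ has an eventual value $r(b)$.

The element $d_b=m_b-(r(b)+I)$ satisfies $d_ba_t=0$, and hence $d_b=d_be_t$, for all $t\prec b$. Thus $d_b=d_c$ with $b\neq c$ implies $d_b=0$. As $R/I$ is countable, the set $D=\{b\in B\mid d_b\neq0\}$ is countable, say $D=\{b_0,b_1,\dots\}$.

Choose open sets $G_0\supseteq G_1\supseteq\cdots$ with $B\cap\bigcap_kG_k=D$. Choose $t_k\prec b_k$ such that all branches through $t_k$ lie in $G_k$, and let $p_k\in R$ represent $m_{b_k}$. Put $r'(t)=p_k$ for the least $k$ with $t_k\subseteq t\prec b_k$, and put $r'(t)=r(t)$ if there is no such $k$. In both cases,
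\begin{equation}\label{eq1}
(r'(t)+I)a_t=m_ba_t\quad\text{whenever } t\prec b\in B.
\end{equation}

For each $b\in B$, the sequence $r'(b\restriction n)$ is eventually equal to a representative $q_b$ of $m_b$. Indeed, if $b=b_j$, it is eventually $p_j$. If $b\notin D$, then $t_k\prec b$ for only finitely many $k$, and $b$ differs from each $b_k$. So the sequence is eventually $r(b)$, which represents $m_b$.

Hence the sum in
\[
f_b=q_b+\sum_{t\prec b}(r'(t)-q_b)a_t
\]
is finite, and its terms lie in $I$ by \eqref{eq1}. Moreover, $f_ba_t=r'(t)a_t$ for all $t\prec b$. So $z_b\mapsto f_b$ defines a homomorphism $M\to R$ lifting $g$.

Finally, let $R$ be regular and not semiartinian. Then $R/S$ has zero socle for some ideal $S\neq R$, so each non-zero idempotent of $R/S$ is a sum of two non-zero orthogonal idempotents. Idempotents lift modulo ideals in the regular rings $e_tRe_t$. We can therefore choose the $e_t\notin S$ by recursion.
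\end{proof}

The chain condition in the next lemma was studied for semiartinian rings in \cite{CF}.

\begin{lemma}\label{chain}
Let $R$ be a countable regular ring with a chain of primitive ideals $P_0\subsetneq P_1\subsetneq\cdots$. Then there is a module $M\neq0$ with no non-zero countable factor modules. In particular, DBC fails for $R$.
\end{lemma}
\begin{proof}
Let $V_n$ be a simple module with annihilator $P_n$, and let $H$ be the injective hull of $V_0$. Define a continuous chain in $H$ as follows: $M_0=0$, and $M_{\alpha+1}/M_\alpha$ is the sum of all submodules of $H/M_\alpha$ isomorphic to some $V_n$. Let $M$ be the union of this chain. For all $n$, we have $\Hom_R(V_n,H/M)=0$, so $\Ext^1_R(V_n,M)=0$.

Let $N\neq0$ be a factor module of $M$. Then $N$ contains a copy of some $V_n$. Since $R$ is hereditary, $\Ext^1_R(V_{n+1},N)=0$. Write $V_{n+1}\cong R/L$, where $L=\bigoplus_{k<\omega}a_kR$ for idempotents $a_k$. Then $N\cong\Hom_R(R,N)$ maps onto $\Hom_R(L,N)$, which contains $\Hom_R(L,V_n)\cong\prod_kV_na_k$.

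Suppose that almost all $a_k$ lie in $P_n$. Then $L/P_n$ is finitely generated, so $V_{n+1}$ is isomorphic to a right ideal of the prime ring $R/P_n$. It is then a faithful $R/P_n$-module, contrary to $P_{n+1}\neq P_n$. So infinitely many $V_na_k$ are non-zero, and $N$ is uncountable.

It follows that $\Hom_R(M,R/I)=0$ for each right ideal $I$. Thus $M$ is $R$-projective, but not projective.
\end{proof}

We now recall the set theory that we need. Shelah's Uniformization Principle (SUP) is consistent with ZFC + GCH, and it implies that DBC fails for every non-right perfect ring (see \cite{AIPY} and \cite[Lemma 2.7]{T2}).

Let $\kappa$ be a regular uncountable cardinal. A \emph{$\kappa$-filtration} of a set $A$ is a continuous increasing chain $(A_\gamma\mid\gamma<\kappa)$ of sets of cardinality $<\kappa$ with union $A$. The \emph{Weak Diamond} $\Phi$ is the following statement \cite[\S VI.1]{EM}:

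\smallskip
{\it Let $\kappa$ be regular uncountable, $E\subseteq\kappa$ stationary, and $(A_\gamma)$, $(B_\gamma)$ be $\kappa$-filtrations of sets $A$, $B$. Given maps $c_\gamma:B_\gamma^{A_\gamma}\to2$ $(\gamma\in E)$, there is $\varphi:E\to2$ such that for each $x:A\to B$, stationarily many $\gamma\in E$ satisfy $x(A_\gamma)\subseteq B_\gamma$ and $c_\gamma(x\restriction A_\gamma)=\varphi(\gamma)$.}
\smallskip

It follows from $\diamondsuit$, and hence from V = L. The following simple extension is what lets us dispense with CH.

\begin{lemma}\label{phi}
Assume $\Phi$. Let $\kappa$, $E$ and $(A_\gamma)$ be as above, and let $|Z|\leq\kappa^\omega$. Given maps $c_\gamma:Z^{A_\gamma}\to2$ $(\gamma\in E)$, there is $\varphi:E\to2$ such that for each $x:A\to Z$, some $\gamma\in E$ satisfies $c_\gamma(x\restriction A_\gamma)=\varphi(\gamma)$.
\end{lemma}
\begin{proof}
Identify $Z$ with a set of functions $\omega\to\kappa$, so that maps $A\to Z$ are coded by maps $A\times\omega\to\kappa$. Apply $\Phi$ to the filtrations $(A_\gamma\times\omega)$ and $B_\gamma=\gamma$, assigning the value $0$ to the maps that are not codes.
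\end{proof}

\section{Semiartinian rings and admissible modules}

We first show what can go wrong for semiartinian regular rings. The construction in part (2) below follows the method of Ostaszewski \cite{O} and de Caux \cite{dC}.

\begin{example}\label{boolean}
Let $U$ be the set $\omega_1$ with a locally compact topology refining the order topology, such that
\begin{equation}\label{meet}
\text{any two uncountable closed subsets of $U$ intersect.}
\end{equation}
Let $X=U\cup\{\infty\}$ be its one-point compactification, and let $R=C(X,\mathbb F_2)$ be the ring of continuous functions $X\to\mathbb F_2$. The least element of any non-empty subset of $U$ is isolated in it. So $X$ is scattered, and hence zero-dimensional. Compact subsets of $U$ are bounded, hence countable. Thus $R$ is a semiartinian Boolean ring of cardinality $\aleph_1$, and $S_\alpha$ consists of the functions vanishing on the Cantor--Bendixson derivative $X^{(\alpha)}$.

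We claim that the ideal $I$ of all functions vanishing at $\infty$ is $R$-projective, but not projective. If $I$ were a direct sum of cyclic modules, then $U$ would be partitioned into uncountably many compact open sets, contradicting \eqref{meet}. So $I$ is not projective.

Each cyclic module has the form $C(Y,\mathbb F_2)$ for a closed set $Y\subseteq X$. A homomorphism $I\to C(Y,\mathbb F_2)$ is multiplication by a continuous function $g:Y\cap U\to\mathbb F_2$, obtained by patching the images of the characteristic functions of compact open sets. By \eqref{meet}, $g$ is constant outside some $[0,\gamma]$. This countable clopen set is a disjoint union of compact open sets, and $g$ extends continuously over each of them. So $g$ extends continuously to $U$, and multiplication by the extension is the required lifting.

(1) The order topology satisfies \eqref{meet}. So \emph{in ZFC, DBC fails for a semiartinian Boolean ring of Loewy length $\omega_1+1$.}

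(2) \emph{Under $\diamondsuit$, DBC fails for a semiartinian Boolean ring of Loewy length $\omega+1$.} To see this, take pairs $(A_\alpha,B_\alpha)$ of subsets of $\alpha<\omega_1$ such that for all $A,B\subseteq\omega_1$, we have $(A\cap\alpha,B\cap\alpha)=(A_\alpha,B_\alpha)$ for stationarily many $\alpha$. We define $\ell(\alpha)<\omega$ and $W_\alpha\subseteq[0,\alpha]$ by recursion.

Suppose that $\alpha$ is a limit ordinal, $A_\alpha$ and $B_\alpha$ are cofinal in $\alpha$, and $\ell$ is bounded on $A_\alpha\cup B_\alpha$. Choose $\gamma_0<\gamma_1<\cdots$ cofinal in $\alpha$, alternately from $A_\alpha$ and $B_\alpha$, and put
\[
\ell(\alpha)=1+\max_k\ell(\gamma_k),\qquad W_\alpha=\{\alpha\}\cup\bigcup_{k\geq1}\bigl(W_{\gamma_k}\cap(\gamma_{k-1},\gamma_k]\bigr).
\]
Otherwise, put $\ell(\alpha)=0$ and $W_\alpha=\{\alpha\}$.

Call $O\subseteq\omega_1$ open if for each $0\neq\alpha\in O$ there is $\beta<\alpha$ with $W_\alpha\cap(\beta,\alpha]\subseteq O$. This topology refines the order topology. By induction, $W_\alpha$ is compact and open, and $\ell(\xi)<\ell(\alpha)$ for all $\xi\in W_\alpha\setminus\{\alpha\}$. Hence $\ell\geq n$ on $U^{(n)}$, and $U^{(\omega)}=\emptyset$.

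Two uncountable closed sets contain uncountable subsets $A$ and $B$ on which $\ell$ is bounded. Take a limit ordinal $\alpha$ at which $(A,B)$ is guessed and in which both sets are cofinal. Then $\gamma_k\to\alpha$, so $\alpha$ lies in both closed sets. This proves \eqref{meet}.

By \eqref{meet}, $U$ has no uncountable closed discrete subset. By induction, all $U^{(n)}$ are uncountable. So $X^{(\omega)}=\{\infty\}$, and $R$ has Loewy length $\omega+1$.
\end{example}

\begin{example}\label{nopfa}
\emph{Under V = L, DBC fails for a regular ring of Loewy length $2$.}

Let $K=\mathbb F_2$, and let $\Lambda$ be the set of all non-zero countable limit ordinals. We use the consequence $\diamondsuit^*$ of V = L: there are functions $g_{\delta,j}:\delta\to K$ ($\delta\in\Lambda$, $j<\omega$) such that for each $g:\omega_1\to K$, the restriction $g\restriction\delta$ is one of the $g_{\delta,j}$ for all $\delta$ in a club.

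Partition $\omega_1$ into sets $\Omega_k$ ($k<\omega$), each meeting every interval $[\beta,\beta+\omega)$ in an infinite set. By the pigeonhole principle, each $\delta\in\Lambda$ has a cofinal sequence $\alpha_{\delta0}<\beta_{\delta0}<\alpha_{\delta1}<\beta_{\delta1}<\cdots$ such that $\alpha_{\delta k}\in\Omega_k$ and $g_{\delta,j}(\alpha_{\delta k})=g_{\delta,j}(\beta_{\delta k})$ for all $j\leq k$.

Let $V$ be the $K$-space with basis $u_k$, $v_{\delta k}$ ($\delta\in\Lambda$, $k<\omega$). Let $S$ be the set of its finite rank endomorphisms, acting on the left. Then $R=K\cdot1+S$ is regular of Loewy length $2$, with socle $S$. Fix a non-zero functional $\xi$ on $V$, and for $v\in V$ let $\hat v\in S$ be the map $x\mapsto\xi(x)v$. Let $M$ have generators $y_\alpha$ ($\alpha<\omega_1$) and $z_\delta$ ($\delta\in\Lambda$), and relations
\[
z_\delta\hat u_k=(y_{\alpha_{\delta k}}+y_{\beta_{\delta k}})\hat v_{\delta k}.
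\]
These generators give a $K$-basis of $M/MS$.

Let $M_\delta$ be the submodule spanned by the generators with index $<\delta$. If $M$ were projective, then so would be $M/M_\delta$ for some $\delta\in\Lambda$, by Kaplansky's theorem. But the annihilator of $z_\delta+M_\delta$ lies in $S$ and contains all $\hat u_k$, so it is not finitely generated. Thus $M$ is not projective.

For each right ideal $I$, the epimorphism $S\to(S+I)/I$ splits, and $R/(S+I)$ is either $K$ or $0$. So $M$ is $R$-projective as soon as each $g:M\to R/S=K$ lifts to $R$.

Given $g$, put $\varepsilon_{\delta k}=g(y_{\alpha_{\delta k}})+g(y_{\beta_{\delta k}})$. There are a club $C\subseteq\Lambda$ and numbers $k_\delta$ ($\delta\in C$) such that $\varepsilon_{\delta k}=0$ for $k\geq k_\delta$. For $\delta\in\Lambda\setminus C$, choose $k_\delta$ so that the sets $\{\alpha_{\delta k}\mid k\geq k_\delta\}$ are pairwise disjoint. This can be done separately in each of the countable gaps of $C$, since any two of our sequences have finite intersection.

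Define $s_\alpha$ by
\[
s_\alpha(v_{\delta k})=g(z_\delta)u_k+\varepsilon_{\delta k}v_{\delta k}\quad\text{if $\alpha=\alpha_{\delta k}$ and $k\geq k_\delta$,}
\]
and let $s_\alpha$ vanish on all other basis vectors. Here $\alpha$ determines $k$, and the second summand is non-zero for at most one $\delta$. So $s_\alpha\in S$. Put $f(y_\alpha)=g(y_\alpha)+s_\alpha$. Then
\[
\bigl(f(y_{\alpha_{\delta k}})+f(y_{\beta_{\delta k}})\bigr)v_{\delta k}=g(z_\delta)u_k\qquad(k\geq k_\delta).
\]
Changing the scalar $g(z_\delta)$ on the vectors $u_k$ ($k<k_\delta$) gives an element $f(z_\delta)\in g(z_\delta)+S$ for which all the relations hold. So $f$ lifts $g$.
\end{example}

We turn to the tools for the positive results. An ideal $J$ of an arbitrary ring $R$ is \emph{regular} if $r\in rRr$ for each $r\in J$. The socle of a semiprime ring is an example. As in a regular ring, each finitely generated one-sided ideal contained in $J$ is generated by an idempotent. Consequently, if $\bigoplus_ue_uR\subseteq J$, then any finitely many of the summands can be generated by orthogonal idempotents. In particular,
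\begin{equation}\label{fin}
\text{if $R/P$ is artinian, then $e_u\in P$ for all but finitely many $u$.}
\end{equation}

If $R$ is a subring of a ring $T$, then $JT$ is the directed union of the $eT$, where $e=e^2\in J$. Since $R\cap eT=eR$, we have $R\cap JT=J$, and we view $R/J$ as a submodule of $T/JT$.

\begin{definition}
Let $R$ be a subring of $T$, and $\mathcal J$ a set of regular ideals of $R$. A \emph{lifting} of $g\in\Hom_R(M,R/J)$ is a map $f\in\Hom_R(M,T)$ with $f(m)+JT=g(m)$ for all $m\in M$. The module $M$ is \emph{admissible} if for each $J\in\mathcal J$,
\begin{enumerate}
\item[(A1)] $M/MJ$ is a projective $R/J$-module, and
\item[(A2)] each homomorphism $M\to R/J$ has a lifting.
\end{enumerate}
\end{definition}

Condition (A1) will take the place of closure under arbitrary submodules.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $N\subseteq M$ and $J$ is a regular ideal, then $N\cap MJ=NJ$.
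\item Let $M$ be admissible. Let $N$ be a submodule whose image in $M/MJ$ is a direct summand for each $J\in\mathcal J$. Then $N$ is admissible, and $M/N$ satisfies {\rm(A1)}.
\item If DBC holds for $R/J$ for each $J\in\mathcal J$, then all $R$-projective modules are admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), each $m\in MJ$ satisfies $m=me$ for an idempotent $e\in J$. In (2), it follows that $N/NJ$ is a direct summand of $M/MJ$. This gives (A1) for $N$ and $M/N$. It also shows that each map $N\to R/J$ extends to $M$, so (A2) holds for $N$. Part (3) follows from Lemma \ref{reduce}(1).
\end{proof}

\begin{lemma}\label{countable}
All countably generated admissible modules are projective in each of the following cases:
\begin{enumerate}
\item $R$ is regular, $\mathcal J$ is countable, and each non-projective simple module is annihilated by a member of $\mathcal J$;
\item $R$ is semiprime and $\mathcal J=\{\Soc R\}$.
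\end{enumerate}
\end{lemma}
\begin{proof}
(1) We first show that for a finitely generated admissible $F$ and $J\in\mathcal J$, there is a decomposition $F=Q\oplus F'$ with $Q$ projective and $F'J=F'$.

Take an epimorphism $p:R^n\to F$ with kernel $N$. By (A1), the induced map $(R/J)^n\to F/FJ$ has a section, which gives a map $g:F\to(R/J)^n$. Let $f:F\to T^n$ lift $g$ coordinatewise. For $x\in R^n$, the element $(x+J^n)-gp(x)$ lies in $(N+J^n)/J^n$. So there is a homomorphism $\nu:R^n\to N$ such that $\theta=\mathrm{id}-\nu-fp$ maps $R^n$ into $(JT)^n$. Its image then lies in $(eT)^n$ for an idempotent $e\in J$.

For $x\in N$, we get $x-\nu(x)=\theta(x)\in R^n\cap(eT)^n=(eR)^n$. Thus $N$ is contained in the finitely generated module $G=\nu(R^n)+(eR)^n$. Put $F'=p(G)=p((eR)^n)$. Then $F'J=F'$, and $F/F'\cong R^n/G$ is projective, as required.

Now let $\mathcal J=\{J_0,J_1,\dots\}$. Iterating, we get $F=Q_0\oplus\dots\oplus Q_k\oplus F_k$, with all $Q_k$ projective and $F_kJ_k=F_k$. The module $C=F/\bigoplus_kQ_k$ satisfies $CJ_k=C$ for all $k$, so all its simple factor modules are projective.

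Let $C_0$ be the sum of the projective simple submodules of $C$. A maximal submodule of $C$ containing $C_0$ would have a projective simple complement, which is absurd. Since $C$ is finitely generated, $C=C_0$. Hence $F\cong C\oplus\bigoplus_kQ_k$ is projective.

By Lemma \ref{basic}(2), finitely generated submodules of admissible modules are admissible. So a countably generated admissible module is the union of an $\omega$-chain of finitely generated projective modules. Each is a direct summand in the next, so the union is projective.

(2) Put $J=\Soc R$, and let $M$ be countably generated and admissible. After adding $R^{(\omega)}$, we can assume that $M/MJ$ is free over $R/J$, with a basis represented by elements $x_n$ ($n<\omega$). The module $MJ$ is semisimple and projective, so $M'=\sum_nx_nR$ has a projective complement in $M$. It remains to show that each $I_n=\{r\in R\mid x_nr\in\sum_{l<n}x_lR\}$ is a direct summand of $R$, since then $M'\cong\bigoplus_nR/I_n$ is projective.

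Let $f$ be a lifting of the $n$th coordinate map $M\to R/J$. Choose an idempotent $e\in J$ such that $eT$ contains $f(x_n)-1$ and all $f(x_l)$ with $l<n$. If $x_nr=\sum_{l<n}x_lr_l$, then
\[
r=\sum_{l<n}f(x_l)r_l-(f(x_n)-1)r\in R\cap eT=eR .
\]
So $I_n$ is contained in the semisimple direct summand $eR$ of $R$.
\end{proof}

The Weak Diamond can only predict maps with a small range. The next notion will allow us to move liftings into such a range, even when $R$ is large.

\begin{definition}
A regular ideal $J$ of $R$ is \emph{tame in $T$} if the following holds for each infinite cardinal $\mu=\mu^\omega$ and each $X\subseteq R$ with $|X|\leq\mu$. There are a subring $R_0\supseteq X$ of $R$ with $|R_0|\leq\mu$, and a right $R_0$-linear map $\rho:JT\to JT$, such that $\rho$ is the identity on $J\cap R_0$ and $|\rho(JT)|\leq\mu$.
\end{definition}

\begin{lemma}\label{tame}
A regular ideal $J$ is tame in $T$ in each of the following cases:
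\begin{enumerate}
\item $T=R$ and $|R|\leq2^\omega$.
\item $R$ is semiprimitive with pfa, $T=\prod_PR/P$ is the product of its primitive factors, and $J=\bigoplus_ue_uR$, where each $e_u$ is an idempotent lying in all but countably many primitive ideals.
\item $T=R$ is a right hereditary semiartinian regular ring with pfa, and all simple modules have cardinality $\leq2^\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), take $R_0=R$ and $\rho=\mathrm{id}$. In the other cases, let $\mathfrak M$ be an elementary submodel of cardinality $\mu$ of $(H(\chi),\in)$, for a sufficiently large regular $\chi$. We require that $\mu\cup X\cup\{R,J\}\subseteq\mathfrak M$, and in (2) also that the family $(e_u)$ belongs to $\mathfrak M$. Then each element of $\mathfrak M$ of cardinality $\leq2^\omega$ is a subset of $\mathfrak M$. Put $R_0=R\cap\mathfrak M$.

(2) Passing to orthogonal idempotents in finite subsums shows that $JT=\bigoplus_ue_uT$. By elementarity, $J\cap R_0=\bigoplus_{u\in\mathfrak M}e_uR_0$. Let $\rho$ be zero on $e_uT$ for $u\notin\mathfrak M$.

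For $u\in\mathfrak M$, the module $e_uT$ is the product of the modules $e_u(R/P)$ over the countably many $P$ with $e_u\notin P$. All these $P$ belong to $\mathfrak M$. By elementarity, $R_0/(P\cap R_0)$ is a full matrix ring over a skew-field, because $R/P$ is. So $e_u(R/P)$ is a semisimple $R_0$-module, and it has an $R_0$-linear projection onto $(e_uR_0+P)/P$. Define $\rho$ on $e_uT$ as the product of these projections. It fixes $e_uR_0$ pointwise, and its image has cardinality $\leq\mu^\omega=\mu$. Hence also $|\rho(JT)|\leq\mu$.

(3) Let $L$ be the intersection of the primitive ideals that belong to $\mathfrak M$. Since $R$ is semiprimitive, $R_0\cap L=0$ by elementarity. We prove that
\[
I=(I\cap R_0)+(I\cap L)
\]
for each right ideal $I\in\mathfrak M$, by induction on the Loewy length of $I$.

Take a decomposition $I=\bigoplus_ue_uR$ in $\mathfrak M$ with all $e_u\neq0$. For a primitive $P\in\mathfrak M$, the set $\{u\mid e_u\notin P\}$ is finite by \eqref{fin}, so it is contained in $\mathfrak M$. Thus $e_uR\subseteq L$ whenever $u\notin\mathfrak M$.

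For $u\in\mathfrak M$, the cyclic module $F=e_uR$ has Loewy length of the form $\beta+1$. Let $F'\in\mathfrak M$ be the $\beta$th term of its socle sequence. Then $F/F'$ has finite length, and hence cardinality $\leq2^\omega$. So $F=(F\cap R_0)+F'$. The inductive premise applies to $F'$, and the claim follows.

In particular, $R=R_0\oplus L$, and the projection onto $R_0$ maps $J$ onto $J\cap R_0$. Its restriction to $J$ is the required map $\rho$.
\end{proof}

We finish the section by covering the primitive spectrum of a hereditary ring by countably many factors of finite Loewy length.

\begin{lemma}\label{cover}
Let $R$ be a right hereditary semiartinian regular ring with pfa. Then there are ideals $J_n$ $(n<\omega)$ such that $R/J_n$ has Loewy length $\leq n$, and each primitive ideal contains some $J_n$.
\end{lemma}
\begin{proof}
For a non-zero cyclic module $F$, define $F'$ as in the previous proof. We construct right ideals $L_n$, each with a decomposition into non-zero cyclic summands. Start with $L_0=R$. If $L_n=\bigoplus_uF_u$, put $L_{n+1}=\bigoplus_uF_u'$, and decompose each $F_u'$ into cyclic summands. The modules $L_n/L_{n+1}$ are semisimple. So for $J_n=RL_n$, the ring $R/J_n$ has Loewy length $\leq n$.

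Suppose that a primitive ideal $P$ contains no $L_n$. By \eqref{fin}, only finitely many summands of $L_n$ are not contained in $P$. Let $\beta_n$ be the maximum of their Loewy lengths. Each such summand of $L_{n+1}$ lies in such a summand of $L_n$, and has a smaller Loewy length. So $\beta_0>\beta_1>\cdots$, a contradiction.
\end{proof}

\section{The Weak Diamond and the projectivity of admissible modules}

The induction below follows the pattern, going back to Shelah's work on the Whitehead problem, that was used in \cite{T1}, \cite{T2} and \cite{T3}. The new points are the choice of submodules by means of (A1) and the use of tameness.

We need Shelah's Singular Compactness Theorem in the following form (see \cite[\S IV.3]{EM} and \cite[Chapter 7]{GT}). Let $\kappa$ be singular and $M$ a $\kappa$-presented module. Suppose that for each regular uncountable $\nu<\kappa$, there is a set of $<\nu$-generated projective submodules of $M$ which contains $0$, is closed under unions of well-ordered chains of length $<\nu$, and has a member containing any given subset of $M$ of cardinality $<\nu$. Then $M$ is projective.

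\begin{theorem}\label{engine}
Assume $\Phi$. Let $R$ be a subring of $T$, and $\mathcal J$ a countable set of regular ideals of $R$ that are tame in $T$. If all countably generated admissible modules are projective, then all admissible modules are projective.
\end{theorem}
\begin{proof}
We use induction on the number $\kappa>\aleph_0$ of generators $x_i$ ($i<\kappa$) of an admissible module $M$. For each $J\in\mathcal J$, fix a decomposition of $M/MJ$ into countably generated summands. For $A\subseteq\kappa$, put $M_A=\sum_{i\in A}x_iR$. Call $A$ \emph{good} if, for each $J\in\mathcal J$, the image of $M_A$ in $M/MJ$ is a sum of some of the fixed summands.

Unions of good sets are good. Since $\mathcal J$ is countable, closing off in $\omega$ steps shows that each $A$ lies in a good set of cardinality $\leq|A|+\aleph_0$. If $A\subseteq A'$ are good, then $M_A$ is admissible and $M_{A'}/M_A$ satisfies (A1), by Lemma \ref{basic}(2). In particular, $M_A$ is projective whenever $A$ is good and $|A|<\kappa$.

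Each finite subset of $\kappa$ lies in a countable good set $A$, and the kernel of $R^{(A)}\to M_A$ is then countably generated. Hence the module of all relations among the $x_i$ has a generating set $\mathcal N\subseteq R^{(\kappa)}$ with $|\mathcal N|\leq\kappa$. If $\kappa$ is singular, singular compactness applies to the modules $M_A$ with $A$ good, and $M$ is projective.

Let $\kappa$ be regular. Take a $\kappa$-filtration $(A_\gamma)$ of $\kappa$ by good sets with $A_0=\emptyset$, and write $M_\gamma$ for $M_{A_\gamma}$. Passing to a subchain, we can assume that whenever $M_{\gamma+1}/M_\gamma$ is admissible, so are all $M_\delta/M_\gamma$ with $\delta>\gamma$. Let $E$ be the set of all $\gamma$ for which $M_{\gamma+1}/M_\gamma$ is not admissible. If $E$ misses a club, then the consecutive factors along this club are projective by the inductive premise, and so is $M$.

Suppose that $E$ is stationary. Since $\mathcal J$ is countable, we can shrink $E$ so that (A2) fails at the same $J\in\mathcal J$ for all $\gamma\in E$. So for $\gamma\in E$, there is $h_\gamma:M_{\gamma+1}\to R/J$ which vanishes on $M_\gamma$, but has no lifting that vanishes on $M_\gamma$.

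The fixed decomposition gives $M/MJ=\bigoplus_{\gamma<\kappa}D_\gamma$ with $M_\gamma/M_\gamma J=\bigoplus_{\delta<\gamma}D_\delta$ for all $\gamma$. Extend $h_\gamma$ to $M$ by letting it vanish on all $D_\delta$ with $\delta\neq\gamma$. For each $i$, almost all $h_\gamma(x_i)$ are zero. So $g_{E'}=\sum_{\gamma\in E'}h_\gamma$ is defined for each $E'\subseteq E$.

Choose representatives $r_{\gamma i}\in R$ of $h_\gamma(x_i)$, with $r_{\gamma i}=0$ when $h_\gamma(x_i)=0$. Let $X$ consist of all $r_{\gamma i}$ and all coordinates of the elements of $\mathcal N$. Tameness, applied with $\mu=\kappa^\omega$, yields $R_0$ and $\rho$. The set $Z=R_0+\rho(JT)$ has cardinality $\leq\kappa^\omega$.

We claim that each $g_{E'}$ has a lifting $f$ with $f(x_i)\in Z$ for all $i$. Put $r_i=\sum_{\gamma\in E'}r_{\gamma i}\in R_0$. By (A2), there is a lifting of the form $x_i\mapsto r_i+s_i$ with $s_i\in JT$. For each $(n_i)\in\mathcal N$,
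\[
\sum_is_in_i=-\sum_ir_in_i\in JT\cap R_0=J\cap R_0 .
\]
Applying $\rho$ gives $\sum_i\rho(s_i)n_i=-\sum_ir_in_i$. So $x_i\mapsto r_i+\rho(s_i)$ also defines a lifting, which proves the claim.

For $\gamma\in E$ and $w:A_\gamma\to Z$, put $c_\gamma(w)=1$ if there is $f'\in\Hom_R(M_{\gamma+1},T)$ such that
\begin{itemize}
\item $f'(x_i)=w(i)$ for all $i\in A_\gamma$, and
\item $f'$ is a lifting of a homomorphism $M_{\gamma+1}\to R/J$ that vanishes on $D_\gamma$.
\end{itemize}
Otherwise, put $c_\gamma(w)=0$. Let $\varphi:E\to2$ be given by Lemma \ref{phi}, and put $E'=\varphi^{-1}(1)$. Take a lifting $f$ of $g_{E'}$ as in the claim, and let $w(i)=f(x_i)$ for $i<\kappa$. Then $c_\gamma(w\restriction A_\gamma)=\varphi(\gamma)$ for some $\gamma\in E$.

If $\varphi(\gamma)=0$, then $g_{E'}$ vanishes on $D_\gamma$. So $f\restriction M_{\gamma+1}$ witnesses $c_\gamma(w\restriction A_\gamma)=1$, a contradiction.

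If $\varphi(\gamma)=1$, take a witness $f'$. Then $f\restriction M_{\gamma+1}-f'$ vanishes on $M_\gamma$. It lifts a map that vanishes on $M_\gamma$ and agrees with $h_\gamma$ on $D_\gamma$. That map is $h_\gamma\restriction M_{\gamma+1}$, contrary to the choice of $h_\gamma$. So $E$ is not stationary, and $M$ is projective.
\end{proof}

The first application is a module-theoretic relative of the theorems of Fleissner \cite{Fl} and Watson \cite{W} on collectionwise separation in normal spaces under V = L.

\begin{corollary}\label{socle}
Assume $\Phi$. Let $R$ be a semiprimitive ring which has pfa or has cardinality $\leq2^\omega$. If DBC holds for $R/\Soc R$, then it holds for $R$.
\end{corollary}
\begin{proof}
The ideal $J=\Soc R$ is a direct sum of minimal right ideals $e_uR$. The only primitive ideal not containing $e_u$ is the annihilator of $e_uR$. So $J$ is tame in a suitable $T$, by Lemma \ref{tame}(1) or (2). For $\mathcal J=\{J\}$, all $R$-projective modules are admissible by Lemma \ref{basic}(3). Now apply Lemma \ref{countable}(2) and Theorem \ref{engine}.
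\end{proof}

The next theorem contains \cite[Theorem 4.4]{T2} and \cite[Theorem 3.2]{T3}. It assumes neither CH nor a bound on $|R|$.

\begin{theorem}\label{weak}
Assume $\Phi$. Let $R$ be a semiartinian regular ring with pfa that has only countably many non-projective simple modules. Suppose that all simple modules have cardinality $\leq2^\omega$, or that there are only countably many simple modules. Then all weakly $R$-projective modules are projective.
\end{theorem}
\begin{proof}
By \cite[Lemma 3.1]{T2}, the Loewy length of $R$ is countable and its layers above the socle are countably generated. This implies that $R$ is hereditary \cite[Lemma 3.10]{T2}. Let $\mathcal J$ be the set of annihilators of the non-projective simple modules. Its members are tame in a suitable $T$, by Lemma \ref{tame}(3) in the first case and by Lemma \ref{tame}(2) in the second.

Let $M$ be weakly $R$-projective and $J\in\mathcal J$. Since $R/J$ is simple artinian, (A1) holds. Take $\alpha$ with $S_\alpha\subseteq J$ and $S_{\alpha+1}\nsubseteq J$. Then $S_{\alpha+1}/S_\alpha\to R/J$ is a split epimorphism, and $R/J$ has finite length. So weak $R$-projectivity gives (A2). Lemma \ref{countable}(1) and Theorem \ref{engine} now apply.
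\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Assume $\Phi$. Then DBC holds for $R$ in each of the following cases:
\begin{enumerate}
\item $R$ is any ring of finite Loewy length which has pfa or has cardinality $\leq2^\omega$.
\item $R$ is semiartinian regular with pfa, and for some $n<\omega$, the ring $R/S_n$ has only countably many simple modules.
\item $R$ is semiartinian regular with pfa, and for some $n<\omega$, the ring $R/S_n$ is right hereditary and its simple modules have cardinality $\leq2^\omega$.
\item $R$ is semiartinian regular, $|R|\leq2^\omega$, there are only countably many non-projective simple modules, and the primitive ideals satisfy the ascending chain condition.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We use induction on the Loewy length $n$, the case $n=0$ being trivial. The Jacobson radical $N$ annihilates all layers, so $N^n=0$. The ring $\bar R=R/N$ is semiprimitive, and $\bar R/\Soc\bar R$ has Loewy length $<n$. The other hypotheses pass to factor rings. So DBC holds for $\bar R$ by Corollary \ref{socle}, and for $R$ by Lemma \ref{reduce}(2).

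(2) and (3) By $n$ applications of Corollary \ref{socle}, we can assume that $n=0$. Then (2) follows from Theorem \ref{weak}. For (3), let $T=R$, and let $\mathcal J$ consist of the ideals from Lemma \ref{cover}. By (1), DBC holds for $R/J$ for each $J\in\mathcal J$. So all $R$-projective modules are admissible. They are projective by Lemmas \ref{countable}(1) and \ref{tame}(3) and Theorem \ref{engine}.

(4) Let $\bar R$ be a factor ring of $R$. It again has only countably many non-projective simple modules. Let $\mathcal J$ be the set of their annihilators in $\bar R$. By Lemmas \ref{basic}(3), \ref{countable}(1) and \ref{tame}(1) and Theorem \ref{engine}, DBC holds for $\bar R$ as soon as it holds for $\bar R/J$ for all $J\in\mathcal J$. So it suffices to prove DBC for the primitive factors of $R$.

Suppose it fails for $\bar R=R/P$, with $P$ maximal among such primitive ideals. A faithful simple $\bar R$-module is not annihilated by $\Soc\bar R\neq0$. So it is isomorphic to a minimal right ideal of $\bar R$, and hence is projective. Thus all members of $\mathcal J$ are non-zero primitive ideals of $\bar R$. By the maximality of $P$, DBC holds for the corresponding factors. So it holds for $\bar R$, a contradiction.
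\end{proof}

Since DBC fails under SUP for all non-right perfect rings, we obtain

\begin{corollary}
For the non-right perfect rings in each of the four classes of Theorem \ref{main}, the validity of DBC is independent of ZFC + GCH.
\end{corollary}

For countable regular rings, our positive and negative results match exactly.

\begin{theorem}\label{countablerings}
Let $R$ be a countable regular ring which is not semisimple.
\begin{enumerate}
\item If $R$ is semiartinian and satisfies the ascending chain condition on primitive ideals, then DBC holds for $R$ under $\Phi$ and fails under SUP.
\item Otherwise, DBC fails for $R$ in ZFC.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Each simple module is a factor module of a layer of $R$, and hence embeds into that layer. There are countably many layers, and each is countable. So there are only countably many simple modules, and Theorem \ref{main}(4) applies. A non-semisimple regular ring is not right perfect, so DBC fails under SUP.

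(2) This is Lemmas \ref{tree} and \ref{chain}.
\end{proof}

\begin{corollary}\label{sharp}
Assume $\diamondsuit$, and let $\sigma$ be an ordinal. Then DBC holds for all semiartinian regular rings with pfa of Loewy length $\sigma+1$, if and only if $\sigma$ is finite.
\end{corollary}
\begin{proof}
For finite $\sigma$, use Theorem \ref{main}(1). For infinite $\sigma$, take the direct product of the ring from Example \ref{boolean}(2) with $C([0,\omega^\sigma],\mathbb F_2)$, where $\omega^\sigma$ is the ordinal power. This ring has Loewy length $\sigma+1$. The ideal $I$ of the first factor is still a counterexample to DBC over the product.
\end{proof}

\begin{remark}
By Example \ref{nopfa}, the alternative in Theorem \ref{main}(1) cannot be deleted. On the other hand, heredity is not necessary for DBC. The ring of Loewy length $3$ from \cite[Example 3.8]{T2} has a weakly $R$-projective ideal that is not projective, yet it satisfies DBC under $\Phi$.

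We have not characterized the uncountable rings of infinite Loewy length that satisfy DBC under $\Phi$. In particular, we do not know whether the bound on the simple modules in Theorem \ref{main}(3) is needed. Nor do we know whether a counterexample with pfa and of countable Loewy length exists in ZFC.
\end{remark}

\end{document}
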